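# Collision-proof monitoring of Bloch oscillations in an optical cavity

Claude

*Autonomous unpublished manuscript*

**Abstract.** The light transmitted by an optical cavity can display the Bloch oscillations of a single atomic sample, but collisions cut the record short. In this article we prove that the cavity itself can remove this limitation. The atoms are held in parallel tubes, some of which differ in occupation by one atom, and a broad cavity is pumped off resonance. We treat the tilted cavity Bose–Hubbard model with a quantized, decaying light field, without mean-field, rotating-wave or adiabatic approximations. At any fixed interaction strength, the light stays modulated and in phase with an ideal Bloch oscillator for a number of cycles proportional to the atom number $N$. This requires a sufficiently strong pump, a cavity linewidth growing as $N$, and a Bloch frequency growing as $\log N$. The relative frequency error caused by collisions and back-action together is then at most of order $1/N$. The results are analytical, and their constants are not optimized.

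---

A particle in a lattice of spacing $d$ responds to a force $F$ by oscillating at the Bloch frequency $\Omega_B=Fd/\hbar$. It was proposed in Refs. [1, 2] to read this frequency from the output of an optical cavity, whose back-action leaves $\Omega_B$ unchanged in mean-field theory. Keßler *et al.* demonstrated such a monitor [3]. Their record was limited to a few cycles by collisions. Interactions are known to cause either collapse and revival or irreversible decay of Bloch oscillations [4, 5]. The established remedies act on the scattering length, which is tuned to zero [6] or modulated in time [7].

Later theory of the cavity monitor has addressed linearized quantum noise [8], transport driven by the back-action [9], and photon-mediated interactions in a collisionless gas [10]. Photon-mediated interactions have also been used to suppress Doppler dephasing [11]. Closest to our aim is Ref. [12], where mean-field simulations show that a ring cavity counteracts collisional dephasing. That calculation keeps only lattice-periodic wave functions, so it excludes collisions that change an atom's quasi-momentum. We know of no earlier bound on the lifetime or the phase error of the cavity signal that includes such collisions together with the quantum noise of the light.

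Here we derive both bounds. Two effects cooperate. The back-action holds the atoms together in momentum space, which preserves the amplitude of the signal. Conservation laws of the individual tubes then fix its phase.

**Set-up.** We consider $N$ bosons in the lowest band of a lattice along the cavity axis. A deep transverse lattice divides them into tubes, as in Ref. [5]. Tube $r$ contains $n_r$ atoms, with $1\le n_r\le n$. Each tube is either an infinite chain or a chain with periodic boundary conditions, the usual model of a homogeneous gas. At $t=0$ the cavity is empty, and the force and the pump are switched on. There is no external modulation and no feedback.

We set $\hbar=1$. Atom $i$ has site index $x_i$ and quasi-momentum $q_i$, so that $e^{iq_i}$ shifts it by one site. In the gauge where the force acts through $q_i\to q_i-\Omega_Bt$, the cavity Bose–Hubbard model [13] reads

$$
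\begin{aligned}
\dot\rho&=-i[H,\rho]+\kappa\,(2a\rho a^\dagger-a^\dagger a\rho-\rho a^\dagger a),\\
H&=V-2JC_t-(\delta-\beta C_t)\,a^\dagger a+i\eta\,(a^\dagger-a),
\end{aligned}\tag{1}
$$

with

$$
V=U\sum_r\sum_{i<j\in r}\delta_{x_i,x_j},\qquad C_t=\sum_i\cos(q_i-\Omega_Bt).
$$

This is the quantized tight-binding counterpart of the equations in Ref. [3]. Here $U$ is the on-site interaction, of either sign, and $J$ is the tunnelling rate. The cavity has field decay rate $\kappa$ and pump strength $\eta>0$. The detuning $\delta$ includes the mean dispersive shift, and $\beta>0$ describes how that shift depends on quasi-momentum.

The light is sensitive to the collective variable

$$
K=\sum_ie^{iq_i}=|K|e^{i\theta},\qquad C_t=|K|\cos(\Omega_Bt-\theta).
$$

An ideal Bloch oscillation has $|K|=N$ and $\theta=0$ at all times. Collisions can reduce $|K|$, which erases the signal. They can also make $\theta$ drift, which falsifies the measured force.

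If $C_t$ were frozen at a value $y$, the cavity field and the resulting atomic potential would be

$$
\alpha(y)=\frac{\eta}{\kappa-i\delta+i\beta y},\qquad \Phi(y)=-2Jy+\beta\int_0^y|\alpha(y')|^2dy' .
$$

With $N_{\rm ph}=|\alpha(0)|^2$ we define three energies per atom,

$$
u=\tfrac12|U|(n-1),\qquad \lambda=\tfrac N4\min_{|y|\le N}|\Phi''(y)|,\qquad g=6|J|+10\beta N_{\rm ph}+15u .
$$

The first measures the collisions. The second measures the stiffness of the optical spring, and equals approximately $N\beta^2N_{\rm ph}|\delta|/[2(\kappa^2+\delta^2)]$ when $\beta N\ll|\delta|$. The third bounds all atomic energy scales except the tilt. We assume throughout that

$$
\beta N\le|\delta|/6,\qquad \kappa\ge\Omega_B\ge16\pi g. \tag{2}
$$

Finally, we introduce the period-averaged energy

$$
h=\pm\big[V+W(|K|)\big],\qquad W(|K|)=\frac1{2\pi}\int_0^{2\pi}\Phi(|K|\cos\varphi)\,d\varphi ,
$$

with the upper sign for $\delta<0$ and the lower sign for $\delta>0$. The bottom of its spectrum is $E_0$. Neither $h$ nor $E_0$ depends on the force. The letter $c$ denotes positive numerical constants, independent of all parameters.

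**Predictions.** The errors accumulated up to time $t$ are collected in

$$
f(t)=\frac g{\Omega_B}+\frac{gt}N+\frac{g\,\Omega_Bt}{\kappa}+\Omega_Bt\;2^{-\Omega_B/(16\pi g)}. \tag{3}
$$

The four terms come from micromotion, photon noise, the delay of the cavity field, and the conversion of potential energy into heat by collisions.

*Theorem 1 (amplitude).* Let $b=a-\alpha(C_t)$, and let $D(t)=1-\langle|K|^2\rangle_t/N^2$ be the loss of contrast. For every initial atomic state and all $t\ge0$,

$$
\langle b^\dagger b\rangle_t^{1/2}\le\sqrt{N_{\rm ph}}\,\Big(\frac65e^{-\kappa t}+\frac{\Omega_B}{4\kappa}\Big), \tag{4}
$$

$$
|\langle h\rangle_t-\langle h\rangle_0|\le c\,uNf(t), \tag{5}
$$

$$
D(t)\le3D(0)+\frac u\lambda\,\big[1+cf(t)\big]. \tag{6}
$$

According to Eq. (4), the light follows the atoms. According to Eq. (6), the contrast lost to collisions is of order $u/\lambda$ as long as $f\lesssim1$.

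To control the phase we use the total quasi-momenta $P_r=\sum_{i\in r}q_i$. Suppose there are $R\ge1$ disjoint pairs of tubes $(r,r')$ with $n_{r'}=n_r+1\le m$. The remaining tubes are unrestricted. If two consecutive occupation numbers each occur in a finite fraction of the tubes, as under random loading, then $R\propto N$. We define

$$
Z=\frac1R\sum_{(r,r')}e^{i(P_{r'}-P_r)},\qquad 
\varepsilon_0=\frac{\langle h\rangle_0-E_0}{\lambda N}+\langle|Z-1|^2\rangle_0 .
$$

The number $\varepsilon_0$ measures the imperfection of the initial state.

*Theorem 2 (phase).* Let $\lambda\ge2u$ and $0<\vartheta\le1/2$. Let $p(t)$ be the probability that $|K|<N/5$ or $|\theta|>\vartheta$ at time $t$. For every initial atomic state and all $t\ge0$,

$$
p(t)\le c\,\frac{11^m}{\vartheta^2}\,\frac NR\,\Big[\varepsilon_0+\frac1N+\frac u\lambda f(t)\Big]. \tag{7}
$$

There are initial states with $\varepsilon_0\le9/N$ that are products over the tubes and do not depend on the force.

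For $\delta<0$ and periodic chains, these initial states are ordinary Bose–Hubbard ground states of the untilted tubes at a suitable tunnelling rate. On infinite chains they are broad wave packets near the bottom of the spectrum. For $\delta>0$ the same description holds with $U$ replaced by $-U$.

We now enlarge the sample at fixed cooperative coupling. We fix $U$, $J$, $n$, $\beta$, $\delta/\kappa$ and $\beta N/\kappa$, keep $R/N$ bounded below, and fix $N_{\rm ph}$ large enough that $\lambda\ge2u$. Then $\lambda$ and $g$ are constant and $\kappa\propto N$. We choose $\Omega_B=16\pi g\log_2N$. After $\mathcal N=\Omega_Bt/2\pi$ cycles, Eq. (3) gives

$$
f=O(1/\log N)+O(\mathcal N/N).
$$

Hence, for any $\vartheta$ and any tolerated error probability, the amplitude and phase are protected at every time up to

$$
\mathcal N=\text{const}\times N \tag{8}
$$

cycles, once $N$ is large. The phase error $\vartheta$ does not grow during this interval. It corresponds to a relative frequency error of order $\vartheta/\mathcal N=O(1/N)$. Without the cavity, the collapse time is set by the interaction and the filling, and adding tubes does not prolong it [4, 5].

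The oscillation is visible in a single run. Take a counting window of length $\tau$ after the first period, during which $|\cos\Omega_Bt|\ge\sin2\vartheta$. An ideal Bloch oscillator predicts whether the photon count lies above or below the mid-level $2\kappa N_{\rm ph}\tau$. We show in the appendix that this prediction fails with probability at most

$$
c\,\frac{N_{\rm ph}}{\Delta}\Big(p_{\max}+\frac{\Omega_B}\kappa\Big)+\frac{c\,N_{\rm ph}}{\Delta^2\kappa\tau},\qquad \Delta=\frac{4\lambda\sin\vartheta}{5\beta}, \tag{9}
$$

where $p_{\max}$ is the largest value of $p(t)$ in the window. If the window covers a fixed fraction of a period, all contributions except that of $p_{\max}$ vanish as $N$ grows.

**Mechanism.** The oscillating atoms modulate the lattice at their own frequency, and this modulation restores tunnelling between the tilted sites [9]. In a broad, detuned cavity the effect is nearly conservative and is described by $W$. Reducing $|K|$ then costs an energy of order $\lambda$ per atom, while collisions can supply only $u$.

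This argument leaves the phase free, because $W$ does not depend on $\theta$. The same freedom occurs in prethermal continuous time crystals [14]. Total quasi-momentum does not remove it in a single cloud, since it is conserved only modulo $2\pi$. Umklapp collisions can therefore move $\theta$ in steps of $2\pi/N$.

In the array, however, each $e^{iP_r}$ commutes with every term of Eq. (1), including the decay. In the laboratory frame, tube $r$ is thus an exact clock with frequency $n_r\Omega_B$. This frequency is known from the fractional Bloch oscillations of bound clusters [15]. Two tubes that differ by one atom form a vernier whose beat, $Z$, runs at exactly $\Omega_B$. The light does not couple to $Z$ directly. But a tube whose $P_r$ differs from $n_r\theta$ has excess energy, so moving $e^{i\theta}$ away from $Z$ costs an energy proportional to $R$. Equation (5) shows that this energy is unavailable for a long time.

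The protection does not rely on diluting the gas. On periodic chains the density is fixed. On infinite chains the case of interest is $U\delta>0$, where the atoms bind into clusters, repulsively so if $U>0$. We verify in the appendix that their interaction energy stays proportional to $N$.

Equation (1) assumes a single band, isolated tubes, uniform coupling to the cavity and a uniform force. It omits spontaneous emission and atom loss, which set separate limits on the measurement time. The bounds are useful for $\kappa\gg\Omega_B$, whereas the apparatus of Ref. [3] had $\kappa\approx\Omega_B$ and no tubes. The constants $16\pi$ and $11^m$ are worst-case values. Our theorems therefore establish a mechanism and its scaling, and they are not a numerical forecast for an existing experiment.

In summary, a cavity that monitors Bloch oscillations can also protect them against collisions, with the scattering length left unchanged. In the full quantum dynamics of Eq. (1), the number of usable cycles grows at least linearly with the atom number, and the accumulated phase error remains bounded. This extends the mean-field absence of a frequency shift [1, 2] to colliding atoms in a fluctuating light field.

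**Appendix.** We work with labelled atoms. All operator inequalities then also hold on the bosonic subspace. We abbreviate $C=C_t$, $\alpha=\alpha(C_t)$ and $T=2\pi/\Omega_B$.

*A. Elementary bounds.* The norms of the pair terms in $V$ sum to at most $uN$. All these terms have the same sign, so $V_{\max}-V_{\min}\le uN$.

By Eq. (2), the Taylor coefficients of $\alpha(y)=\sum_k\alpha_ky^k$ obey

$$
|\alpha_k|\le\sqrt{N_{\rm ph}}\,(6N)^{-k},\qquad\text{so that}\qquad\|\alpha\|\le\tfrac65\sqrt{N_{\rm ph}} . \tag{10}
$$

Moreover,

$$
\Phi''(y)=\frac{2\beta^2\eta^2(\delta-\beta y)}{[\kappa^2+(\delta-\beta y)^2]^2}
$$

has the sign of $\delta$ on $[-N,N]$. On this interval $|\delta-\beta y|$ varies by a factor of at most $7/5$, so $|\Phi''|$ varies by a factor of at most $(7/5)^3<3$. Averaging over $\varphi$ gives, for $\delta<0$,

$$
W'(0)=0,\qquad 2\lambda/N\le-W''\le6\lambda/N . \tag{11}
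$$

The same bounds hold for the second derivative of $W(|K|)$ along any direction in the complex $K$ plane. For $\delta>0$ they hold for $-W$.

*B. The cavity field.* For each eigenvalue $y$ of $C$, the light is a damped oscillator driven towards $\alpha(y)$. Since $b^\dagger b$ commutes with $C$, the decay and all terms of $H$ except $V$ contribute exactly $-2\kappa\langle b^\dagger b\rangle$ to $d\langle b^\dagger b\rangle/dt$. The remaining contribution is $-2\,\mathrm{Re}\langle b^\dagger\dot\alpha\rangle$, where

$$
\dot\alpha=-\frac{i\beta}\eta\,\alpha\,\dot C\,\alpha,\qquad \dot C=\partial_tC+i[V,C].
$$

We have $\|\dot C\|\le N(\Omega_B+4u)$, so Eqs. (2) and (10) give $\|\dot\alpha\|\le\sqrt{N_{\rm ph}}\,\Omega_B/4$. Thus $w=\langle b^\dagger b\rangle^{1/2}$ obeys

$$
\frac{dw^2}{dt}\le-2\kappa w^2+2w\|\dot\alpha\| .
$$

Integration with $w(0)\le\|\alpha\|$ proves Eq. (4).

Now let $O$ be a bounded atomic operator and put $Q=[C,O]$. The light enters $d\langle O\rangle/dt$ only through $i\beta\langle a^\dagger Qa\rangle$. Inserting $a=\alpha+b$ and using the Cauchy–Schwarz inequality gives

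$$
|\langle a^\dagger Qa\rangle-\langle\alpha^\dagger Q\alpha\rangle|\le\|Q\|\,(2\|\alpha\|w+w^2).
$$

We next compare the two series

$$
\beta\alpha^\dagger Q\alpha=\beta\sum_{k,l}\alpha_k^*\alpha_l\,C^kQC^l,
$$

$$
[\Phi(C)+2JC,O]=\beta\sum_{k,l}\frac{\alpha_k^*\alpha_l}{k+l+1}\sum_{j=0}^{k+l}C^jQC^{k+l-j}.
$$

For $k+l=\ell$, the monomials differ by moving at most $\ell$ factors $C$ across $Q$. Each move changes a monomial by at most $N^{\ell-1}\|[C,Q]\|$ in norm. We use Eq. (10) and $\sum_\ell\ell(\ell+1)6^{-\ell}<1$. With $H_t=V+\Phi(C_t)$, the result is

$$
\Big|\frac{d\langle O\rangle}{dt}-\big\langle\partial_tO+i[H_t,O]\big\rangle\Big|
\le cg\Big(e^{-\kappa t}+\frac{\Omega_B}\kappa\Big)\|[C,O]\|+\frac gN\,\|[C,[C,O]]\| . \tag{12}
$$

*C. Slow heating.* We adapt the truncated Magnus method of Ref. [16], with atoms in the role of lattice sites. For decompositions $O=\sum_XO_X$ into terms acting on sets $X$ of atoms, define

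$$
\|O\|_\sigma=\inf\sum_Xe^{\sigma|X|}\|O_X\| .
$$

In particular, $\|V\|_1\le e^2uN$.

The power $C^k$ is a sum of $N^k$ products of one-atom operators, and at most $kN^{k-1}$ of them involve a given atom. By Eq. (10), $H_t$ therefore has a decomposition such that, for every atom $i$,

$$
\sum_{X\ni i}e^{|X|}\|H_{t,X}\|\le e\Big[2|J|+\frac{\beta N_{\rm ph}}{(1-e/6)^2}\Big]+2e^2u\le g .
$$

Only overlapping sets contribute to a commutator, and $|X|e^{-\epsilon|X|}\le1/(e\epsilon)$. Hence $\|[H_t,O]\|_{\sigma-\epsilon}\le2g\|O\|_\sigma/(e\epsilon)$ for $0<\epsilon\le\sigma\le1$. Applying this $\ell$ times with $\epsilon=1/(2\ell)$, and using $(\ell/e)^\ell\le\ell!$, gives

$$
\big\|[H_{t_1},[\dots[H_{t_\ell},V]\dots]]\big\|_{1/2}\le e^2uN\,(4g)^\ell\,\ell! . \tag{13}
$$

Let $\mathcal U(t,s)$ be the propagator of $H_t$, with formal Magnus expansion $\mathcal U(T,0)=\exp(-iT\sum_jH^{(j)})$. Its first term is $H^{(0)}=V+W$. For $j\ge1$, $H^{(j)}$ is an integral combination of nested commutators of $j+1$ operators $H_t$, with total absolute weight at most $T^j$. This follows from the explicit formula of Ref. [17], reproduced in Ref. [16].

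Put $\xi=4gT\le1/2$ and $M+1=\lfloor1/(2\xi)\rfloor$. For $0\le s\le T$ define

$$
I(s)=\mathcal U(T,s)^\dagger\sum_{j=0}^MH^{(j)}\,\mathcal U(T,s).
$$

This operator satisfies $\partial_sI+i[H_s,I]=0$. Let $I_{jk}(s)$ be the $k$-th term in the Dyson expansion of its $j$-th summand. That term contains $k$ further commutators, with weight at most $T^k/k!$. For the innermost commutator we use $[H_t,H_{t'}]=[H_t,V]-[H_{t'},V]$. Equation (13) then gives, for $\ell=j+k\ge1$,

$$
\|I_{jk}\|_{1/2}\le2e^2uN\,\xi^\ell\,\ell!/k! .
$$

Since $\ell!/k!=j!\binom\ell j\le M^j\binom\ell j$, we obtain

$$
\sum_{j+k=\ell,\ j\le M}\|I_{jk}\|_{1/2}\le2e^2uN\,\min\{e\,\xi^\ell\ell!,\ 2^{-\ell}\}.
$$

For $\ell\le M+1$ we use the first bound together with $\xi^\ell\ell!\le\xi(\xi\ell)^{\ell-1}\le\xi\,2^{1-\ell}$. For larger $\ell$ we use the second. Summation yields

$$
\|I(s)-V-W\|_{1/2}\le c\,uNg/\Omega_B . \tag{14}
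$$

If $H_t$ is multiplied by a sufficiently small parameter, the Magnus series converges and commutes with $\mathcal U(T,0)$. Comparing powers of that parameter shows that $\sum_{j+k=\ell,\,k\ge1}I_{jk}(0)=0$ for each $\ell\le M+1$. Only the orders $\ell>M+1$ remain in $I(0)-I(T)$, so

$$
\|I(0)-I(T)\|\le c\,uN\,2^{-\Omega_B/(16\pi g)} . \tag{15}
$$

For any $O$, the norms $\|[C,O]\|$ and $\|[C,[C,O]]\|$ are at most $c\|O\|_{1/2}$, because each commutator multiplies $\|O_X\|$ by at most $2|X|$. Since $W$ commutes with $C$, Eq. (14) shows that both are at most $cuN$ for $O=I(s)$.

We now integrate Eq. (12) with $O=I(s)$ over each period. We add Eq. (15) at each junction between periods and use Eq. (14) at the two ends. This proves Eq. (5).

By Eq. (11), $\pm[W(|K|)-W(N)]$ lies between one and three times $\lambda(N^2-|K|^2)/N$. Together with Eq. (5) and $V_{\max}-V_{\min}\le uN$, this proves Eq. (6) and completes Theorem 1.

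In parts D and E we write the formulas for $\delta<0$. For $\delta>0$, replace $V$ and $\Phi$ by $-V$ and $-\Phi$.

*D. The energy of one tube.* Consider a tube with $\nu$ atoms, interaction $V_\nu$ and total quasi-momentum $P$. For $z>0$ let

$$
h_\nu(z,\phi)=V_\nu-2z\sum_{i=1}^\nu\cos(q_i-\phi),
$$

and let $\mathcal E_\nu(z)$ be the bottom of the spectrum of $h_\nu(z,0)$. We claim the following quantitative form of the diamagnetic inequality:

$$
h_\nu(z,\phi)\ge\mathcal E_\nu(z)+2z\,\big[e(2+u/z)\big]^{1-\nu}\,\big[1-\cos(P-\nu\phi)\big]. \tag{16}
$$

To prove it, put $A_\phi=\max V_\nu-h_\nu(z,\phi)$. In the position basis, $A_0$ has non-negative entries that dominate the moduli of those of $A_\phi$. Therefore

$$
\|A_\phi\|\le\Lambda:=\|A_0\|=\max V_\nu-\mathcal E_\nu(z)\le\nu(u+2z).
$$

In the expansion of $A_\phi^\nu$ we single out the products that shift every atom once, all in the same direction:

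$$
A_\phi^\nu=B_\phi+2\,\nu!\,z^\nu\cos(P-\nu\phi).
$$

The entries of $B_0$ are again non-negative and dominate those of $B_\phi$, so $\|B_\phi\|\le\|B_0\|$.

Take any normalized $\psi\ge0$. Let $\psi_j$ be its translate by $j$ sites, and set

$$
\tilde\psi=\Big(\frac1L\sum_{j=1}^L\psi_j^2\Big)^{1/2}. \tag{17}
$$

This vector is normalized. The Cauchy–Schwarz inequality gives $\langle\tilde\psi|B_0|\tilde\psi\rangle\ge\langle\psi|B_0|\psi\rangle$ and $\langle\tilde\psi|\cos P|\tilde\psi\rangle\ge1-1/L$. Letting $L\to\infty$ and maximizing over $\psi$ shows that $\Lambda^\nu\ge\|B_0\|+2\,\nu!\,z^\nu$. Consequently,

$$
\Lambda^\nu-A_\phi^\nu\ge2\,\nu!\,z^\nu\,[1-\cos(P-\nu\phi)].
$$

For $|y|\le\Lambda$ we have $\Lambda^\nu-y^\nu\le\nu\Lambda^{\nu-1}(\Lambda-y)$. Applying this to $A_\phi$ and using $\nu!/\nu^\nu\ge e^{1-\nu}$ proves Eq. (16).

*E. Pinning of the phase.* We continue $\Phi$ beyond $[-N,N]$ with constant second derivative. This leaves $h$ unchanged and makes Eq. (11) valid everywhere. For a complex number $\zeta=|\zeta|e^{i\phi}$, replace $W(|K|)$ in $h$ by its tangent plane at $\zeta$. The result is

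$$
h_\zeta=\sum_rh_{n_r}(z,\phi)+W(|\zeta|)+2z|\zeta|,\qquad z=-\tfrac12W'(|\zeta|)\ge\lambda|\zeta|/N .
$$

By Eq. (11),

$$
h\le h_\zeta\le h+\frac{3\lambda}N|K-\zeta|^2 . \tag{18}
$$

Let $E(|\zeta|)$ be the bottom of the spectrum of $h_\zeta$ at $\phi=0$. Equations (16) and (18) give $h_\zeta\ge E(|\zeta|)\ge E_0$. We need two sharper bounds.

First, Eq. (11) implies

$$
E(|\zeta|)\ge V_{\min}+W(|\zeta|)+W'(|\zeta|)(N-|\zeta|)\ge V_{\min}+W(N)+\frac\lambda N(N-|\zeta|)^2 .
$$

Also $E_0\le V_{\max}+W(N)$, and $u\le\lambda/2$ by assumption. Hence

$$
h_\zeta-E_0\ge\lambda N/16\qquad\text{for }|\zeta|\le N/4. \tag{19}
$$

Second, for $|\zeta|>N/4$ we have $z\ge\lambda/4\ge u/2$. For each paired tube, the coefficient in Eq. (16) is then at least $\frac\lambda2\,11^{1-m}$. Because $n_{r'}-n_r=1$, the triangle inequality gives

$$
|e^{i\phi}-e^{i(P_{r'}-P_r)}|^2\le4[1-\cos(P_r-n_r\phi)]+4[1-\cos(P_{r'}-n_{r'}\phi)].
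$$

Summing over the pairs and using convexity, we find

$$
h_\zeta-E_0\ge\frac{\lambda R}8\,11^{1-m}\,|e^{i\phi}-Z|^2\qquad\text{for }|\zeta|>N/4. \tag{20}
$$

We transfer these bounds to $h$ by the standard localization method [18]. Let

$$
G_\zeta=(2\pi N)^{-1/2}e^{-|K-\zeta|^2/(4N)},\qquad\int G_\zeta^2\,d^2\zeta=1 .
$$

Regard $K$ as a pair $\mathbf K$ of commuting Hermitian operators. A Gaussian integral shows that $\int G_\zeta VG_\zeta\,d^2\zeta$ equals the average of $e^{i\mathbf v\cdot\mathbf K}Ve^{-i\mathbf v\cdot\mathbf K}$ over a centred Gaussian vector $\mathbf v$ with variance $1/(4N)$ per component. The term linear in $\mathbf v$ averages to zero, and the double commutator has norm at most $16|\mathbf v|^2uN$. By Taylor's theorem, the average differs from $V$ by at most $4u\le2\lambda$. The last term in Eq. (18) contributes $6\lambda$. Thus

$$
\int G_\zeta h_\zeta G_\zeta\,d^2\zeta\le h+8\lambda . \tag{21}
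$$

Draw the quasi-momenta from their distribution at time $t$, and then draw $\zeta$ with density $G_\zeta^2$. Put $\varepsilon=(\langle h\rangle_t-E_0+8\lambda)/(\lambda N)$. Markov's inequality bounds the probabilities of four events:

- $|\zeta|\le N/4$ has probability at most $16\varepsilon$, by Eqs. (19) and (21).
- $|\zeta|>N/4$ together with $|e^{i\phi}-Z|>\vartheta/6$ has probability at most $288\cdot11^{m-1}N\varepsilon/(R\vartheta^2)$, by Eqs. (20) and (21).
- $|Z-1|>\vartheta/6$ has probability at most $36\varepsilon_0/\vartheta^2$, because Eq. (1) conserves the distribution of $Z$.
- $|\zeta-K|>\vartheta N/20$ has probability at most $800/(N\vartheta^2)$.

If none of them occurs, then $|K|>N/5$ and $|\theta|\le\pi\vartheta/6+\arcsin(\vartheta/5)<\vartheta$. Equation (5) gives $\varepsilon\le\varepsilon_0+8/N+c\,uf(t)/\lambda$, and Eq. (7) follows.

It remains to construct the initial states. The function $E(|\zeta|)$ is continuous and tends to infinity with $|\zeta|$, so it has a minimizer $\zeta_*\ge0$, with associated tunnelling rate $z_*$. By Eq. (21), $E(\zeta_*)\le E_0+8\lambda$.

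In each tube, choose a non-negative state whose energy under $h_{n_r}(z_*,0)$ is arbitrarily close to $\mathcal E_{n_r}(z_*)$. The averaging (17) does not raise this energy, and it brings $\langle\cos P_r\rangle$ arbitrarily close to one. The same averaging over permutations makes the state bosonic. For the product of these states, $\langle h\rangle\le\langle h_{\zeta_*}\rangle$ by Eq. (18), so $\varepsilon_0\le9/N$ can be achieved. This completes Theorem 2.

*F. Photon counts and binding.* We treat $\delta<0$ and $\cos\Omega_Bt\ge\sin2\vartheta$; the other signs are analogous. If $|K|\ge N/5$ and $|\theta|\le\vartheta$, then $C_t\ge(N/5)\sin\vartheta$. Since $-\Phi''\ge4\lambda/N$, this implies $|\alpha(C_t)|^2\le N_{\rm ph}-\Delta$. Let $\Pi$ project onto the complementary event. Then

$$
\alpha^\dagger\alpha\le N_{\rm ph}-\Delta+cN_{\rm ph}\Pi .
$$

An ideal counter clicks at the rate $2\kappa\langle a^\dagger a\rangle_{\rm rec}$, where the expectation is conditioned on the earlier record [19]. Averaged over records, $\langle\Pi\rangle_{\rm rec}$ equals $p(t)$. By Eq. (4), the average of $|\langle a^\dagger a-\alpha^\dagger\alpha\rangle_{\rm rec}|$ is at most $cN_{\rm ph}\Omega_B/\kappa$ for $t\ge T$.

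Markov's inequality now shows that the integrated rate exceeds $2\kappa\tau(N_{\rm ph}-\Delta/2)$ with probability at most the first term of Eq. (9). The count minus the integrated rate is a martingale with variance at most $c\kappa N_{\rm ph}\tau$. Chebyshev's inequality gives the second term.

Finally, consider infinite chains with $U\delta>0$ and $R\propto N$. The interaction then enters $h$ as $-|V|$. Place all atoms in the same smooth wave packet of width $L$. The spring energy exceeds its minimum $\pm W(N)$ by $O(\lambda N/L^2)$. There are at least $R$ pairs of atoms sharing a tube, so the interaction lowers $\langle h\rangle$ by at least $c|U|R/L$. A sufficiently large fixed $L$ gives $E_0\le\pm W(N)-e_bN$, with $e_b>0$ independent of $N$. Therefore

$$
\langle|V|\rangle_t\ge e_bN-(\langle h\rangle_t-E_0).
$$

By Eq. (5), the interaction energy stays proportional to $N$ as long as $\varepsilon_0$ and $f(t)$ are sufficiently small.
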